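\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{Comparison of heat kernels on ultra-metric spaces\\ and their products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a product of $n$ separable ultra-metric spaces with compact balls, each carrying a Radon measure and a radial jump kernel. Let $\{H_t\}$ be the semigroup of the process with independent coordinates. We multiply its jump measure by a symmetric measurable function with values in $[a,b]\subset(0,\infty)$ and prove that the new semigroup satisfies $C^{-1}H_{bt}\le P_t\le CH_{at}$ for all $t>0$, where $C$ depends only on $n$ and $b/a$. No doubling, scaling or monotonicity condition is imposed. The time factors $a$ and $b$ are optimal, and for $n=1$ we find the optimal $C$. The result covers all isotropic Laplacians, all rotation invariant Laplacians on $\Q_p$, and the Vladimirov Laplacian on $\Q_p^n$.
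\end{abstract}

\tableofcontents

\section{Introduction}

Many Markov processes on ultra-metric spaces have heat kernels that can be computed exactly, because the rate of a jump depends only on the smallest ball containing its end points. We show here that these formulas survive, as two-sided estimates, when the rates are multiplied by a symmetric measurable coefficient that is bounded above and below.

Recall that a metric $d$ on $X$ is an \emph{ultra-metric} if $d(x,y)\le\max\{d(x,z),d(z,y)\}$. All our ultra-metric spaces are separable, have compact balls, and carry a Radon measure $\mu$ of full support. The standard example is the field $\Q_p$ with its Haar measure.

Bendikov, Grigor'yan, Pittet and Woess \cite{BGPW}, continuing \cite{BGP}, constructed on every such space a family of \emph{isotropic} semigroups. Each of them has an intrinsic ultra-metric $d_*$, with the same balls as $d$, and a spectral distribution function $N(x,\tau)=1/\mu\{y:d_*(x,y)\le1/\tau\}$. Its jump kernel and heat kernel are
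\begin{equation}\label{iso}
J(x,y)=\int_0^{1/d_*(x,y)}N(x,\tau)\,d\tau,\qquad
h(t,x,y)=t\int_0^{1/d_*(x,y)}N(x,\tau)e^{-t\tau}\,d\tau .
\end{equation}
Their main estimate \cite[Theorem 2.14]{BGPW} says that if $N(x,\cdot)$ is \emph{doubling}, that is, $N(x,2\tau)\le \mathrm{const}\,N(x,\tau)$, then
\begin{equation}\label{bgpw}
h(t,x,y)\simeq\frac{t}{t+d_*(x,y)}\,N\Big(x,\frac1{t+d_*(x,y)}\Big).
\end{equation}
Here $\simeq$ means that the ratio of the two sides lies between positive constants. Two further classes of generators appear in \cite{BGPW}. One consists of the rotation invariant Laplacians of Albeverio and Karwowski \cite{AK}, whose jump kernels need not decrease with the distance; for related processes on boundaries of trees see Kigami \cite{Ki}. The other consists of sums of isotropic Laplacians on a product, such as the Vladimirov Laplacian, whose jump measure is singular.

Whether such estimates persist for measurable coefficients is the question that Aronson \cite{Ar} settled for diffusions in $\mathbb R^n$. For jump processes on metric spaces it was studied by Chen and Kumagai \cite{CK}, Grigor'yan, Hu and Hu \cite{GHH}, Chen, Kumagai and Wang \cite{CKW} and, recently, Murugan \cite{Mu}. These papers assume volume doubling and polynomial bounds on the scale function. On ultra-metric spaces, Bendikov \cite{Be} compared the perturbed and the isotropic heat kernel at equal times, under additional conditions on the isotropic jump kernel. Bendikov, Grigor'yan, Hu and Hu \cite{BGHH} treated spaces in which the volume of a ball is comparable to a power of its radius. They characterized the stable-like estimate, and for singular jump measures they obtained a weaker upper bound and a near-diagonal lower bound; see also Gao \cite{Ga}. In $\mathbb R^n$, sharp bounds for jumps along the axes are due to Xu \cite{Xu}, Kassmann, Kim and Kumagai \cite{KKK}, Kim and Wang \cite{KW} and Kang and Kassmann \cite{KK}, again under scaling assumptions.

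We prove that on ultra-metric spaces and their finite products no assumption of this kind is needed. Let each of $n$ factors carry an arbitrary radial jump kernel, let $h$ be the product of the heat kernels of the factors, and let $p$ be the heat kernel for a symmetric coefficient with values in $[a,b]$. Then, for all $t>0$ and almost all $x,y$,
\begin{equation}\label{intro}
C^{-1}h(bt,x,y)\le p(t,x,y)\le C\,h(at,x,y),\qquad C=C(n,b/a).
\end{equation}
The measures may have atoms, the jump kernels may vanish on whole spheres, and the heat kernels may be unbounded. For one isotropic factor the estimate takes the form
\begin{equation}\label{isonew}
at\int_0^{1/d_*(x,y)}N(x,\tau)e^{-bt\tau}d\tau\le p(t,x,y)\le bt\int_0^{1/d_*(x,y)}N(x,\tau)e^{-at\tau}d\tau .
\end{equation}
Thus both the isotropy and the doubling hypothesis of \eqref{bgpw} are removed.

In Section \ref{comp} we state the comparison theorem, reduce it to finite spaces, and prove it for $n=1$ with the optimal constants. The tool is a decomposition of paths by their largest jump. Separating large jumps is a familiar device; see for example \cite{BGK}.

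In Section \ref{upper} we prove the upper bound on products, where the rates of each coordinate may depend on all the others. We combine the differential inequality of Nash \cite{Na} with weights in the manner of Davies \cite{Da}. The weights are built from supersolutions of an extremal operator of the type used by Caffarelli and Silvestre \cite{CS}; for Lyapunov weights in Nash inequalities see \cite{BBGM}. In our generality there is no Sobolev inequality. The same supersolutions show, however, that averages of the heat kernel at small scales grow at most polynomially, and this takes the place of a finite dimension. The interpolation behind that step is akin to the one in Ledoux \cite{Le}.

In Section \ref{lower} we prove the lower bound, by letting the large jumps of all coordinates occur within a short time.

Section \ref{appl} contains explicit estimates, a converse theorem and $p$-adic examples. It also shows that, in the isotropic case, doubling is exactly the condition under which the time factors in \eqref{intro} can be dropped. We do not determine the best $C$ for $n\ge2$, and we do not discuss continuity of $p$.

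\section{Radial kernels and the comparison theorem}\label{comp}

\subsection{Radial kernels and product spaces}

A \emph{ball} is a closed ball of positive radius; it may be a single point. The maximal proper sub-balls of a ball are its \emph{children}. For $x\ne y$ let $B_{xy}$ be the smallest ball containing $x$ and $y$.

\begin{definition}
A \emph{radial kernel} is a function $J(x,y)=j(B_{xy})\ge0$ such that, for every ball $B$,
\[
\kappa(B):=\int_{X\setminus B}J(x,y)\,d\mu(y)<\infty\qquad(x\in B).
\]
The integral does not depend on $x\in B$. We call $J$ \emph{monotone} if $j(B)\ge j(B')$ whenever $B\subset B'$.
\end{definition}

The isotropic kernels \eqref{iso} are radial and monotone.

Let $(X_i,d_i,\mu_i)$, $1\le i\le n$, be ultra-metric measure spaces with radial kernels $J_i$. Put $X=\prod X_i$ and $\mu=\bigotimes\mu_i$. A \emph{box} is a product $B=\prod B_i$ of balls, and $\kappa(B):=\sum\kappa(B_i)$. Set
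\[
J_0(x,dy)=\sum_{i=1}^nJ_i(x_i,y_i)\,\mu_i(dy_i)\prod_{k\ne i}\delta_{x_k}(dy_k).
\]
Let $\chi$ be a symmetric Borel function on $X\times X$ with $0<a\le\chi\le b<\infty$. On the space $\V_c$ of locally constant functions with compact support consider
\begin{equation}\label{form}
\E(f,g)=\frac12\iint(f(x)-f(y))(g(x)-g(y))\,\chi(x,y)\,J_0(x,dy)\,d\mu(x).
\end{equation}
The space $X$ is ultra-metric for the maximum metric, and the jump measure of $B\times(X\setminus B)$ is finite for each ball $B$. Under this condition the form is closable and its closure is a regular Dirichlet form \cite[Theorem 2.2]{BGHH}. Let $P_t=e^{-t\LL}$ be its semigroup. For $\chi\equiv1$ we write $\E_0$ and $H_t=e^{-t\LL_0}$; this semigroup is the tensor product of the semigroups of the factors. Their kernels with respect to $\mu$, when they exist, are denoted by $p$ and $h$. We abbreviate $\E(f)=\E(f,f)$. An inequality between operators means that it holds on all non-negative functions.

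\begin{theorem}\label{main}
Put $K=b/a$. There is a constant $C$, depending only on $n$ and $K$, such that
\begin{equation}\label{mainineq}
C^{-1}H_{bt}\le P_t\le C\,H_{at}\qquad\text{for all }t>0 .
\end{equation}
In particular, $\{P_t\}$ has a heat kernel if and only if $\{H_t\}$ has one, and then \eqref{intro} holds. If $n=1$, one can take $C=K^2$. If in addition the radial kernel is monotone, one can take $C=K$.
\end{theorem}

\begin{example}
For $\chi\equiv b$ we have $p(t,x,y)=h(bt,x,y)$. On a two-point space $\{x,y\}$ we have $h(t,x,y)\sim\mathrm{const}\cdot t$ as $t\to0$. On a three-point space in which $\{x,y\}$ is a ball, $J(x,y)=0$ and $j(X)>0$, we have $h(t,x,y)\sim\mathrm{const}\cdot t^2$. Hence the constants $K$ and $K^2$ are optimal. Taking products shows that in general $C\ge K^{2n}$. For the optimality of the time factors see Corollary \ref{doubling}.
\end{example}

\subsection{Reduction to finite spaces}\label{finite}

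After a linear change of time we may assume $a=1$ and $b=K$.

Let $Y^m$ be the ball of radius $m$ about a fixed point of $X$, and call the balls of radius $1/m$ in $Y^m$ \emph{cells}. The spaces $\V^m$ spanned by the indicators of the cells increase to $\V_c$. Let $P^m_t$ be the semigroup of $\E|_{\V^m}$, composed with the orthogonal projection of $L^2$ onto $\V^m$, and define $H_t^m$ likewise. The resolvent of $P^m_t$ at $1$, applied to $f$, is the projection of $(1+\LL)^{-1}f$ onto $\V^m$ in the inner product $\E(\cdot,\cdot)+(\cdot,\cdot)$. Hence these resolvents converge strongly. Since $P_t^m$ is a fixed continuous function of its resolvent, $P_t^m\to P_t$ strongly, and similarly $H_t^m\to H_t$.

The cells form a product of finite ultra-metric spaces, on which the $J_i$ induce radial kernels. The semigroup $P^m_t$ belongs to a form \eqref{form} on this product, whose coefficient is an average of $\chi$, with additional killing at a rate between $\kappa(Y^m)$ and $K\kappa(Y^m)$. For $H^m_t$ the killing rate equals $\kappa(Y^m)$. So \eqref{mainineq} for the chains without killing implies \eqref{mainineq} for $P^m_t,H^m_t$, and then for $P_t,H_t$.

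It therefore suffices to consider finite $X_i$. If a ball $B$ has children $D_1,\dots,D_k$, we declare the sets $D_1\cup\dots\cup D_l$, $1<l<k$, to be balls and give them the value $j(B)$. This changes neither the kernel nor its monotonicity. By continuity we may also add a small constant to $j$.

\emph{Until the end of Section \ref{lower}, the spaces $X_i$ are finite, every ball other than a point has two children, $j>0$, and $1\le\chi\le K$.} The letters $C,c$ denote positive constants that depend only on $n$ and $K$.

\subsection{Decomposition of the heat kernel}

For a box $B$, let $P_t^B$ be the semigroup of the chain killed on leaving $B$. Let $\widetilde P_t^B$ be the semigroup on $B$ obtained by deleting the jumps that leave $B$. Define $H^B_t$ and $\widetilde H^B_t$ in the same way. The box $B$ with $\widetilde P^B_t$ is again a system of the kind considered, in which a box $A\subset B$ has exit rate $\kappa(A)-\kappa(B)$ in place of $\kappa(A)$. The chain of $P^B_t$ is that of $\widetilde P^B_t$, killed at a rate between $\kappa(B)$ and $K\kappa(B)$.

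Start the chain of $\widetilde P^B_t$ at $x$. Let $q^B(t,x,y)\mu(\{y\})$ be the probability that it is at $y$ at time $t$ and that $B$ is the smallest box containing its path up to that time. Set $q^B=0$ unless $x,y\in B$, and write $q_0^B$ when $\chi\equiv1$. Sorting paths by the smallest box containing them, we get
\begin{gather}
\sum_Be^{-Kt\kappa(B)}q^B(t,x,y)\le p(t,x,y)\le\sum_Be^{-t\kappa(B)}q^B(t,x,y),\label{dec}\\
h(t,x,y)=\sum_Be^{-t\kappa(B)}q_0^B(t,x,y),\qquad q_0^B(t,x,y)=\prod_iq_0^{B_i}(t,x_i,y_i).\label{dec0}
\end{gather}

\begin{lemma}\label{two}
Let $G$ be a box such that each $G_i$ is $X_i$ or a child of $X_i$. Then
\[
K^{-n}H_{Kt}\one_G\le P_t\one_G\le K^nH_t\one_G .
\]
If $G_i$ is a child, $\theta=\mu_i(G_i)/\mu_i(X_i)$ and $\ell=j(X_i)\mu_i(X_i)$, then the $i$-th factor of $H_t\one_G$ is
\begin{equation}\label{twostate}
e^{-\ell t}\one_{G_i}+\theta(1-e^{-\ell t}).
\end{equation}
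\end{lemma}

\begin{proof}
Whatever the other coordinates are, the $i$-th one enters the child $G_i$ at a rate in $[\theta\ell,K\theta\ell]$ and leaves it at a rate in $[(1-\theta)\ell,K(1-\theta)\ell]$. Hence the functions
\[
v_i^+=e^{-\ell t}\one_{G_i}(x_i)+K\theta(1-e^{-\ell t}),\qquad
v_i^-=e^{-K\ell t}\one_{G_i}(x_i)+K^{-1}\theta(1-e^{-K\ell t})
\]
satisfy $(\partial_t+\LL)v_i^-\le0\le(\partial_t+\LL)v_i^+$. Put $v_i^\pm=1$ if $G_i=X_i$. A jump changes only one coordinate, so $\LL$ obeys the Leibniz rule on products of functions of different coordinates. The maximum principle gives $\prod v_i^-\le P_t\one_G\le\prod v_i^+$. For $K=1$ this is \eqref{twostate}, and the inequalities follow.
\end{proof}

For the rest of this section let $n=1$. If $B$ is a point, then $q^B=q^B_0=1/\mu(B)$ on $B$. Otherwise let $D$ be the child of $B$ containing $x$, and put
\[
S=B\setminus D,\qquad\ell=j(B)\mu(B),\qquad\eta=\mu(S)/\mu(B).
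\]
Then $\kappa(D)=\kappa(B)+\eta\ell$ and $\kappa(S)=\kappa(B)+(1-\eta)\ell$.

Decompose a path counted by $q^B$ at its first jump from $D$ to $S$. The probability of staying in $D$ until time $s$ lies in $[e^{-K\eta\ell s},e^{-\eta\ell s}]$, and the jump has a density in $[j(B),Kj(B)]$. Using the symmetry of $\widetilde P^B_t$, we obtain for $y\in B$
\begin{equation}\label{exit}
j(B)\!\int_0^t\!e^{-K\eta\ell s}\widetilde P^B_{t-s}\one_S(y)\,ds\le q^B(t,x,y)\le Kj(B)\!\int_0^t\!e^{-\eta\ell s}\widetilde P^B_{t-s}\one_S(y)\,ds .
\end{equation}
For $\chi\equiv1$ we may take $K=1$, and \eqref{twostate} yields
\begin{equation}\label{q0}
q_0^B(t,x,\cdot)=\frac{\alpha(t)\one_S+\gamma(t)\one_D}{\mu(B)},\qquad
\int q_0^B(t,x,\cdot)\,d\mu=1-e^{-\eta\ell t},
\end{equation}
where
\[
\alpha(t)=1-e^{-\ell t},\qquad\gamma(t)=\eta\ell\int_0^te^{-\eta\ell s}\alpha(t-s)\,ds .
\]

\begin{lemma}\label{ag}
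We have $\gamma\le\alpha$ and, with absolute constants,
\[
\alpha\simeq1\wedge\ell t,\qquad\gamma\simeq(1\wedge\ell t)(1\wedge\eta\ell t).
\]
The functions $\alpha,\gamma$ increase, while $t^{-2}\alpha,t^{-2}\gamma$ decrease. Moreover, $\eta\ell(\alpha-\gamma)=\gamma'\le2\gamma/t$.
\end{lemma}

\begin{proof}
Let $\xi,\xi'$ be independent exponential variables with rates $\ell,\eta\ell$. Then $\alpha(t)=\mathbb P(\xi\le t)$ and $\gamma(t)=\mathbb P(\xi+\xi'\le t)$. The latter lies between $\mathbb P(\xi,\xi'\le t/2)$ and $\mathbb P(\xi,\xi'\le t)$. The function $\alpha(t)/t$ decreases by concavity, and
\[
t^{-2}\gamma(t)=\eta\ell^2\iint_{r,r'\ge0,\ r+r'\le1}e^{-t\ell(r+\eta r')}\,dr\,dr'
\]
decreases too. The formula for $\gamma'$ follows by differentiation.
\end{proof}

By \eqref{dec0} it follows, for any $n$, that
\begin{equation}\label{mono}
t\mapsto t^{-2n}h(t,x,y)\quad\text{is decreasing.}
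\end{equation}

We shall use the following notation when $n=1$ and $x$ is fixed. Let $\{x\}=B_0\subset B_1\subset\dots\subset B_m=X$ be the balls containing $x$, and attach the index $k$ to the objects $\kappa,j,S,\ell,\eta,\alpha,\gamma$ belonging to $B_k$. Then $\kappa_{k-1}-\kappa_k=\eta_k\ell_k$, and by \eqref{dec0} and \eqref{q0}
\begin{equation}\label{chain}
h(t,x,\cdot)=\sum_{k=0}^mh_k,\quad\text{where }h_k=e^{-t\kappa_k}q_0^{B_k}(t,x,\cdot),\qquad
\sum_{l\le k}\int h_l\,d\mu=e^{-t\kappa_k}.
\end{equation}

\subsection{The case of one factor}

\begin{proof}[Proof of Theorem \ref{main} for $n=1$]
Apply Lemma \ref{two} in the ball $B$ to the child $S$, and insert the result in \eqref{exit}. This gives
\[
K^{-2}q_0^B(Kt,x,y)\le q^B(t,x,y)\le K^2q_0^B(t,x,y).
\]
Now \eqref{dec} and \eqref{dec0} prove \eqref{mainineq} with $C=K^2$.

Suppose that $J$ is monotone. For a ball $B$ other than a point put $\omega_B=j(B)-j(B')\ge0$, where $B$ is a child of $B'$, and $\omega_X=j(X)$. Let $W_B$ be the operator with kernel $\omega_B\chi(x,y)\one_B(x)\one_B(y)$. Then $\LL=\sum_B(W_B1-W_B)$, where $W_B1$ acts by multiplication. For any ball $B$ define on $L^2(B)$ the operator
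\[
\LL_B=\sum_AW_A1-\sum_{A\subset B}W_A,\qquad\text{and put}\quad\lambda_B=\sum_{A\supsetneq B}\omega_A\mu(A).
\]
It generates a symmetric chain with killing rate in $[\lambda_B,K\lambda_B]$, so
\begin{equation}\label{rows}
e^{-Kt\lambda_B}\le e^{-t\LL_B}1\le e^{-t\lambda_B}.
\end{equation}
If $B$ has children $D,S$, then $\LL_B=(\LL_D\oplus\LL_S)-W_B$ and $\lambda_D=\lambda_S$. By Duhamel's formula, symmetry and \eqref{rows}, the kernel of $e^{-t\LL_B}-(e^{-t\LL_D}\oplus e^{-t\LL_S})$ lies on $B\times B$ between $K^{-1}m_B(Kt)$ and $Km_B(t)$, where
\[
m_B(t)=\omega_B\int_0^te^{-s\lambda_D-(t-s)\lambda_B}\,ds .
\]
For $\chi\equiv1$ it equals $m_B(t)$. Since $\LL_X=\LL$, the operator $P_t$ is the sum of these differences and of the terms $e^{-t\LL_B}$ for points $B$, to which \eqref{rows} applies directly. This proves \eqref{mainineq} with $C=K$.
\end{proof}

\section{The upper estimate on product spaces}\label{upper}

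\subsection{A supersolution}

Put $\Lambda=12K$ and
\[
\Gamma f(z)=\int(f(z')-f(z))_+\,J_0(z,dz'),\qquad\M f=-\LL_0f+\Lambda\Gamma f .
\]
The operators $\Gamma$ and $\M$ are subadditive and positively homogeneous, and $-\LL f\le\M f$.

\begin{lemma}\label{barrier}
For any $x\in X$ and $t_0>0$ there are functions $\varphi_t$ on $X$, smooth in $t\in[t_0,2t_0]$, such that
\[
h(t,x,\cdot)\le\varphi_t\le Ch(t,x,\cdot),\qquad
\M\varphi_t\le\partial_t\varphi_t+\frac Ct\varphi_t,\qquad
\partial_t\varphi_t\le\frac{2n}t\varphi_t .
\]
\end{lemma}

\begin{proof}
The operator $\M$ obeys the Leibniz rule on products of positive functions of different coordinates. So it suffices to treat $n=1$. We use the notation \eqref{chain}, write $h=h(t,x,\cdot)$, and put
\[
r_k=\frac{e^{-t\kappa_{k-1}}}{\mu(B_k)}\one_{S_k},\qquad
I=\sum_{k\ge1}\ell_kr_k=\sum_{k\ge1}j_ke^{-t\kappa_{k-1}}\one_{S_k}.
\]
The function $\Gamma h_l$ equals $j_k\int h_l\,d\mu$ on $S_k$ for $k>l$. It vanishes on $S_l$, or on $B_0$ if $l=0$. On $B_{l-1}$ it equals $e^{-t\kappa_l}\eta_l\ell_l(\alpha_l-\gamma_l)/\mu(B_l)$, which is at most $2h_l/t$ by Lemma \ref{ag}. Summing and using \eqref{chain}, we get
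\begin{equation}\label{Mh}
(\M-\partial_t)h=\Lambda\Gamma h\le\Lambda I+\frac Cth .
\end{equation}

The term $I$ can be much larger than $h/t$ on spheres that have small measure and are left quickly. We correct $h$ on those spheres. Let
\[
F=\{k\ge1:\ \eta_k\le\tfrac14,\ \ \ell_kt_0\ge4(1+\Lambda)\},\qquad r=\sum_{k\in F}r_k .
\]
On $S_k$ we have $r_k=h_ke^{-\eta_k\ell_kt}/(1-e^{-\ell_kt})$. Hence $r\le2h$. For $k\notin F$, either $\eta_k>1/4$ or $\ell_kt\le8(1+\Lambda)$, and in both cases $t\ell_kr_k\le Ch_k$. Thus
\begin{equation}\label{IF}
\sum_{k\in F}\ell_kr_k\ge I-\frac Cth .
\end{equation}
For $l\in F$ we compute $(\M-\partial_t)r_l$.
\begin{itemize}
\item On $S_l$ it equals $(\kappa_{l-1}-\kappa(S_l))r_l=(2\eta_l-1)\ell_lr_l\le-\frac12\ell_lr_l$.
\item On $B_{l-1}$ it equals $(1+\Lambda)\eta_l\ell_le^{-\eta_l\ell_lt}e^{-t\kappa_l}/\mu(B_l)$. This is at most $Ch_l/t$, because $\ell_lt\ge1$ and so $\gamma_l\simeq1\wedge\eta_l\ell_lt$.
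\item On $S_k$ with $k>l$ it equals
\[
(1+\Lambda)j_k\eta_le^{-t\kappa_{l-1}}\le\tfrac14j_k\,t(\kappa_{l-1}-\kappa_l)e^{-t\kappa_{l-1}}\le\tfrac14j_k\big(e^{-t\kappa_l}-e^{-t\kappa_{l-1}}\big).
\]
\end{itemize}
The terms of the third kind telescope, and their sum is at most $I/4$. With \eqref{IF} we obtain
\[
(\M-\partial_t)r\le-\tfrac14I+\frac Cth .
\]
By \eqref{Mh}, the function $\varphi_t=h+4\Lambda r$ has the first two properties. The third follows from \eqref{mono} and $\partial_tr\le0$.
\end{proof}

\begin{corollary}\label{poly}
There is $\nu=\nu(n,K)>0$ such that, for all $s,\varepsilon>0$,
\[
H_\varepsilon P_s\le C(1+s/\varepsilon)^\nu H_{s+\varepsilon}.
\]
\end{corollary}

\begin{proof}
The function $(t/t_0)^C\varphi_t$ is a supersolution of $\partial_t+\LL$. By the maximum principle, $P_sH_{t_0}\le CH_{t_0+s}$ for $0\le s\le t_0$. Apply this with $t_0=\varepsilon,2\varepsilon,4\varepsilon,\dots$ and take adjoints.
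\end{proof}

\subsection{A weighted $L^2$-estimate}

\begin{lemma}\label{davies}
Let $\varphi,\psi>0$ satisfy $\M\varphi\le\lambda\varphi$ and $\M\psi\le\lambda\psi$. Put $w=\psi/\varphi$. Then, for $u\ge0$ and $f=u\sqrt w$,
\[
\E(u,uw)\ge\tfrac14\E_0(f)-\tfrac\lambda4\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Consider two points $z,z'$, and mark values at $z'$ by a prime. Name the points so that $\theta:=\sqrt{w/w'}\ge1$. We have
\[
(u-u')(uw-u'w')=(f-f')^2-(\theta+\theta^{-1}-2)ff' .
\]
Put $\sigma=(\sqrt{\varphi'/\varphi}-1)_+$ and $\tau=(\sqrt{\psi/\psi'}-1)_+$. Then $\theta+\theta^{-1}-2\le\theta-1\le\sigma+\tau+\sigma\tau$, and
\begin{gather*}
\sigma ff'\le(\sigma+\sigma^2)f^2+\tfrac14(f-f')^2,\qquad
\tau ff'\le(\tau+\tau^2)f'^2+\tfrac14(f-f')^2,\\
\sigma\tau ff'\le\tfrac12(\sigma^2f^2+\tau^2f'^2).
\end{gather*}
Since $\sigma^2+2\sigma=(\varphi'/\varphi-1)_+$, and similarly for $\tau$, we get
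\[
(u-u')(uw-u'w')\ge\frac12(f-f')^2-\frac32\Big(\frac{\varphi'}{\varphi}-1\Big)_+f^2-\frac32\Big(\frac{\psi}{\psi'}-1\Big)_+f'^2 .
\]
Summation over unordered pairs, with $1\le\chi\le K$, gives
\[
\E(u,uw)\ge\frac12\E_0(f)-\frac{3K}2\int f^2\Big(\frac{\Gamma\varphi}\varphi+\frac{\Gamma\psi}\psi\Big)d\mu .
\]
By hypothesis $\Lambda\Gamma\varphi\le\LL_0\varphi+\lambda\varphi$. The classical ground state inequality $(\varphi-\varphi')(f^2/\varphi-f'^2/\varphi')\le(f-f')^2$ therefore yields
\[
\Lambda\int f^2\,\frac{\Gamma\varphi}\varphi\,d\mu\le\E_0(\varphi,f^2/\varphi)+\lambda\|f\|_2^2\le\E_0(f)+\lambda\|f\|_2^2 .
\]
The same holds for $\psi$, and $\Lambda=12K$.
\end{proof}

\begin{proposition}\label{rough}
For all $t>0$ we have $P_t\le CH_{t/2}$.
\end{proposition}

\begin{proof}
Fix $x,y,t$. Let $\varphi$ and $\psi$ be the functions of Lemma \ref{barrier} for the points $x$ and $y$, taken at time $t=t_0$. They satisfy the hypothesis of Lemma \ref{davies} with $\lambda=C/t$. For $t\le s\le2t$ put
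\[
w=\psi/\varphi,\qquad u=p(s,x,\cdot),\qquad f=u\sqrt w,\qquad Y(s)=\|f\|_2^2 .
\]
Then
\begin{equation}\label{ode}
Y'=-2\E(u,uw)\le-\tfrac12\E_0(f)+\frac CtY .
\end{equation}
Let $0<\varepsilon\le t$. The spectral theorem, the symmetry of $H_\varepsilon$ and the inequality $w+w'\ge2\sqrt{ww'}$ give
\[
Y-\varepsilon\E_0(f)\le(H_\varepsilon f,f)\le(H_\varepsilon u,uw)\le\frac12Y+\frac12\int(H_\varepsilon u)^2w\,d\mu .
\]
By Corollary \ref{poly} and \eqref{mono}, $H_\varepsilon u\le C(t/\varepsilon)^\nu\varphi$. Also $\int\varphi^2w\,d\mu=\int\varphi\psi\,d\mu\le Ch(2t,x,y)$. Hence, with some $C_1=C_1(n,K)$,
\[
Y\le2\varepsilon\E_0(f)+C_1(t/\varepsilon)^{2\nu}h(2t,x,y).
\]
Put $Z=Y/(2C_1h(2t,x,y))$. When $Z\ge1$ we choose $\varepsilon=tZ^{-1/(2\nu)}$ and get $\E_0(f)\ge Y/(4\varepsilon)$. Then \eqref{ode} becomes
\[
tZ'\le-\tfrac18Z^{1+1/(2\nu)}+CZ .
\]
So, whenever $Z$ exceeds a level depending only on $n$ and $K$, we have $(Z^{-1/(2\nu)})'\ge c/t$. It follows that $Z(2t)\le C$, whatever the value of $Z(t)$. That is,
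\[
\int p(2t,x,\cdot)^2\,w\,d\mu\le Ch(2t,x,y).
\]
Exchanging $x$ and $y$ gives the same bound for $\int p(2t,y,\cdot)^2w^{-1}d\mu$. By the Cauchy--Schwarz inequality, $p(4t,x,y)\le Ch(2t,x,y)$.
\end{proof}

\subsection{The exact time factor}

\begin{proposition}\label{qup}
For every box $B$ we have $q^B(t,x,y)\le Cq_0^B(t,x,y)$.
\end{proposition}

\begin{proof}
We may assume that $B=X$ and, discarding trivial factors, that no $X_i$ is a point. Let $D_i$ be the child of $X_i$ containing $x_i$. A path is counted by $q^X$ exactly when every coordinate $i$ has left $D_i$.

Suppose that the first exits occur in the order $i_1,\dots,i_n$. Let $A_k$ be the box with factors $X_i$ for $i\in\{i_1,\dots,i_k\}$ and $D_i$ for the other $i$. Let $T_k$ be the matrix of jump rates from $A_{k-1}$ to $A_k\setminus A_{k-1}$. Then $q^X(t,x,y)$ is the sum, over all orders, of the kernels at $(x,y)$ of
\[
\int_{s_0+\dots+s_n=t}P^{A_0}_{s_0}\,T_1\,P^{A_1}_{s_1}\cdots T_n\,P^{A_n}_{s_n}\,ds_1\cdots ds_n .
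\]
Proposition \ref{rough}, applied in a box $A$, gives
\[
P_s^A\le e^{-s\kappa(A)}\widetilde P_s^A\le Ce^{-s\kappa(A)}\widetilde H^A_{s/2}\le CH^A_{s/2}.
\]
Moreover, $T_k$ is at most $K$ times the corresponding matrix for $\chi\equiv1$. Hence $q^X(t,x,y)\le C^{n+1}(2K)^nq_0^X(t/2,x,y)$. Finally, $q_0^X$ increases with time by Lemma \ref{ag}.
\end{proof}

Together with \eqref{dec} and \eqref{dec0}, this proves the upper bound of Theorem \ref{main}:
\begin{equation}\label{up}
P_t\le CH_t .
\end{equation}

\section{The lower estimate on product spaces}\label{lower}

\subsection{Averages over boxes}

For a box $A$ put $U_A=\one_A/\mu(A)$.

\begin{lemma}\label{mix}
For all $x,t$ there are numbers $\pi_A\ge0$, indexed by boxes, such that
\[
h(t,x,\cdot)=\sum_A\pi_AU_A,\qquad\sum_A\pi_A=1,\qquad\sum_A\pi_A\kappa(A)\le\frac{3n}t .
\]
\end{lemma}

\begin{proof}
Since $\kappa$ is additive over the factors, we may assume $n=1$. In the notation \eqref{chain}, $h_0=e^{-t\kappa_0}U_{B_0}$ and
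\[
h_k=e^{-t\kappa_k}\big(\gamma_kU_{B_k}+\eta_k(\alpha_k-\gamma_k)U_{S_k}\big)\qquad(k\ge1).
\]
This defines the $\pi_A$. Since $\kappa(S_k)\le\kappa_k+\ell_k$,
\[
\sum_A\pi_A\kappa(A)\le\sum_{k\ge0}\kappa_k\int h_k\,d\mu+\sum_{k\ge1}e^{-t\kappa_k}\eta_k\ell_k(\alpha_k-\gamma_k).
\]
With $\kappa_{-1}=\infty$ we have $\int h_k\,d\mu=\int_{\kappa_k}^{\kappa_{k-1}}te^{-t\tau}d\tau$, so the first sum is at most $1/t$. By Lemma \ref{ag} the second is at most $\frac2t\sum e^{-t\kappa_k}\gamma_k\le2/t$.
\end{proof}

\begin{lemma}\label{smooth}
Let $v=p(t,y,\cdot)$ and $0<\delta\le t$. Then $\|v-H_\delta v\|_1\le C(\delta/t)^{1/3}$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon\le t/2$. By \eqref{up} and Lemma \ref{mix} we can write $p(t-\varepsilon,y,\cdot)=\sum\pi_Av_A$, where $0\le v_A\le CU_A$, $\sum\pi_A=1$ and $\sum\pi_A\kappa(A)\le6n/t$. Then $v=\sum\pi_AP_\varepsilon v_A$. The function $f_A=P^A_\varepsilon v_A$, extended by zero, satisfies
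\[
\|P_\varepsilon v_A-f_A\|_1\le C\varepsilon\kappa(A),\qquad
\E_0(f_A)\le\E(f_A)\le\frac{\|v_A\|_2^2}\varepsilon\le\frac C{\varepsilon\mu(A)} .
\]
The function $f_A-H_\delta f_A$ has integral zero, and its positive part is supported in $A$. Therefore
\[
\|f_A-H_\delta f_A\|_1\le2\sqrt{\mu(A)}\,\|f_A-H_\delta f_A\|_2\le2\sqrt{\mu(A)\,\delta\,\E_0(f_A)}\le C\sqrt{\delta/\varepsilon}.
\]
Summing over $A$, we obtain $\|v-H_\delta v\|_1\le C(\varepsilon/t+\sqrt{\delta/\varepsilon})$. Take $\varepsilon=\frac12t^{2/3}\delta^{1/3}$.
\end{proof}

\begin{lemma}\label{routes}
For every box $A$ and all $x,t$,
\[
\int_Aq^X(t,x,\cdot)\,d\mu\ge c\,e^{-Kt\kappa(A)}\int_Aq_0^X(t,x,\cdot)\,d\mu .
\]
\end{lemma}

\begin{proof}
Again we discard the factors that are points. For each coordinate we prescribe a route during $[0,t]$. We omit the index $i$ from $D,S,\ell,\eta$, which refer to the ball $X_i$ and the point $x_i$.
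\begin{itemize}
\item[(a)] If $A_i\subset S$: stay in $D$, jump into $A_i$, stay in $A_i$.
\item[(b)] If $A_i\subset D$: stay in $D$, jump into $S$, stay in $S$, jump into $A_i$, stay in $A_i$.
\item[(c)] If $A_i=X_i$: stay in $D$, jump into $S$, then move freely.
\end{itemize}
A path that follows all these routes is counted on the left-hand side.

Between two consecutive prescribed jumps the chain has to stay in a certain box $E$. From any point of $E$ it does so for time $s$ with probability at least $\prod_ie^{-Ks\kappa(E_i)}$. A prescribed jump of coordinate $i$ into a ball $E'$ has rate at least $j(X_i)\mu_i(E')$, whatever the position of the chain. By the Markov property, the probability of following all the routes is at least a product over $i$ of integrals over the prescribed jump times.

We have $\kappa(D),\kappa(S)\le\ell$, and $\kappa(D)\le\kappa(A_i)$ in case (b). Hence the $i$-th integral is at least $e^{-Kt\kappa(A_i)}\mu_i(A_i)/\mu_i(X_i)$ times
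\[
\text{(a) }\ \ell\int_0^te^{-K\ell s}ds,\qquad
\text{(b) }\ \frac{\eta\ell t}2\,\ell\int_0^{t/2}e^{-K\ell s}ds,\qquad
\text{(c) }\ \eta\ell\int_0^te^{-K\eta\ell s}ds .
\]
By Lemma \ref{ag}, these numbers are at least $c\alpha(t)$, $c\gamma(t)$ and $c(1-e^{-\eta\ell t})$, respectively. It remains to compare with \eqref{q0}.
\end{proof}

\subsection{From averages to pointwise bounds}

For a ball $B$ in one of the factors define
\[
\widehat q^{\,B}(t,x,y)=
\begin{cases}
q_0^B(t,x,y)&\text{if $B$ is a point or }\ell t\le1,\\
q_0^B(t,x,x)\,\one_B(y)&\text{if }\ell t>1 .
\end{cases}
\]
Note that $q_0^B(t,x,x)$ is the minimum of $q_0^B(t,x,\cdot)$ on $B$.

\begin{proposition}\label{qlow}
For every box $B$ we have $q^B(t,x,y)\ge c\prod_i\widehat q^{\,B_i}(t,x_i,y_i)$.
\end{proposition}

\begin{proof}
We may assume that $B=X$ and that no $X_i$ is a point. Let $\delta=\rho t$, where $\rho\le1/2$ will be chosen at the end. The constants below do not depend on $\rho$. Define a box $G$ as follows, with $\ell=j(X_i)\mu_i(X_i)$.
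\begin{itemize}
\item If $\ell t\le1$, let $G_i$ be the child of $X_i$ containing $y_i$.
\item If $\ell t>1$, let $E$ be a child of $X_i$ of maximal measure. Put $G_i=E$ if $\delta\kappa(E)\le1$, and $G_i=X_i$ otherwise.
\end{itemize}
Then $\delta\kappa(G)\le n$. By \eqref{twostate}, each factor of $H_{K(t-\delta)}\one_G(y)$ is at least $e^{-K}$ in the first case and at least $\frac12(1-e^{-1/2})$ in the second. So Lemma \ref{two} shows that $v=p(t-\delta,y,\cdot)$ satisfies
\begin{equation}\label{mass}
\int_Gv\,d\mu\ge c .
\end{equation}

Let $\omega_i$ be the minimum of $q_0^{X_i}(\delta,x_i,\cdot)$ on $G_i$, and put $\omega=\prod\omega_i$. By Lemma \ref{ag},
\begin{equation}\label{omega}
\omega_i\ge\rho^2\,\widehat q^{\,X_i}(t,x_i,y_i).
\end{equation}
Moreover, $q_0^{X_i}(\delta,x_i,\cdot)\le C\omega_i$ on $G_i$. Indeed, this function is constant on each child. If $G_i=X_i$, then $\eta\ell\delta\ge\delta\kappa(E)>1$, so that $\alpha(\delta)\simeq\gamma(\delta)\simeq1$.

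Put $g=\omega^{-1}q^X(\delta,x,\cdot)\one_G$. Proposition \ref{qup} and Lemma \ref{routes} give
\[
0\le g\le C,\qquad(g,U_A)\ge ce^{-K\delta\kappa(A)}\quad\text{for all boxes }A\subset G .
\]
Let $z\in G$. By Lemma \ref{mix}, applied in $G$, we have $\widetilde H^G_\delta g(z)=\sum_{A\subset G}\pi_A(g,U_A)$, where $\sum\pi_A=1$ and $\sum\pi_A\kappa(A)\le\kappa(G)+3n/\delta\le4n/\delta$. Jensen's inequality yields
\[
H_\delta g(z)\ge e^{-\delta\kappa(G)}\widetilde H_\delta^Gg(z)\ge c\,e^{-n-4nK}.
\]
From this, \eqref{mass} and Lemma \ref{smooth} we deduce
\[
(g,v)\ge(H_\delta g,v)-\|g\|_\infty\|v-H_\delta v\|_1\ge c-C\rho^{1/3}.
\]
Choose $\rho=\rho(n,K)$ so that the right-hand side is at least $c/2$. If $X$ is the smallest box containing a path up to time $\delta$, then the same is true up to time $t$. Hence $q^X(t,x,y)\ge\omega\,(g,v)$, and \eqref{omega} completes the proof.
\end{proof}

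\begin{proof}[Proof of Theorem \ref{main}]
In view of \eqref{up}, only the lower bound remains. Fix $t$. For a ball $A$ in one of the factors put
\[
R^A_x=\sum_{B\subset A}e^{-Kt\kappa(B)}\,\widehat q^{\,B}(t,x,\cdot).
\]
By \eqref{dec} and Proposition \ref{qlow}, $p(t,x,\cdot)\ge c\bigotimes_iR^{X_i}_{x_i}$. By symmetry,
\[
p(2t,x,y)\ge c\prod_i\big(R^{X_i}_{x_i},R^{X_i}_{y_i}\big).
\]
So it suffices to show, for a single factor $X$, that
\begin{equation}\label{last}
(R^X_x,R^X_y)\ge c\,h(2Kt,x,y).
\end{equation}

By \eqref{q0} and Lemma \ref{ag}, $\int\widehat q^{\,B}(t,y,\cdot)\,d\mu\ge c\int q_0^B(Kt,y,\cdot)\,d\mu$. Summing as in \eqref{chain}, we get
\begin{equation}\label{Rmass}
\int_AR^A_y\,d\mu\ge ce^{-Kt\kappa(A)}\qquad(y\in A).
\end{equation}
Next,
\[
2(R^X_x,R^X_y)\ge\sum_{B\ni x,y}e^{-Kt\kappa(B)}\,\Sigma_B,\qquad
\Sigma_B=\big(\widehat q^{\,B}(t,x,\cdot),R^B_y\big)+\big(\widehat q^{\,B}(t,y,\cdot),R^B_x\big).
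\]
We claim that $\Sigma_B\ge ce^{-Kt\kappa(B)}q_0^B(t,x,y)$. From \eqref{Rmass} we always have
\[
\Sigma_B\ge ce^{-Kt\kappa(B)}\big(q_0^B(t,x,x)+q_0^B(t,y,y)\big).
\]
This proves the claim if $B$ is a point or if $x,y$ lie in the same child of $B$. It also does so if they lie in different children and $\ell t>1$, because then $\eta\ge1/2$, and hence $\gamma\simeq1$, for one of the two points.

In the remaining case $\ell t\le1$, and $\widehat q^{\,B}(t,x,\cdot)$ equals $q_0^B(t,x,y)$ on the child $A$ containing $y$. Since $R^B_y\ge R^A_y$ and $t\kappa(A)\le t\kappa(B)+1$, the claim follows from \eqref{Rmass}.

Finally, $q_0^B(t,x,y)\ge(2K)^{-2}q_0^B(2Kt,x,y)$ by Lemma \ref{ag}. Summing over $B$ and using \eqref{dec0}, we obtain \eqref{last}. Thus $P_{2t}\ge cH_{2Kt}$.
\end{proof}

\section{Consequences and examples}\label{appl}

We return to general spaces and to coefficients with values in $[a,b]$. Estimates of $p$ hold for every $t>0$ and almost all $x,y$. Integrating \eqref{mainineq} in $t$ shows at once that the Green operators of $\{P_t\}$ and $\{H_t\}$ are comparable, with constants $1/(Cb)$ and $C/a$.

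\subsection{Explicit estimates and the doubling property}

For an isotropic kernel, Theorem \ref{main} with $C=K$ and \eqref{iso} give \eqref{isonew}. For a general radial kernel we have the following.

\begin{corollary}\label{explicit}
Let $n=1$. For $x\ne y$ let $B_0\subset B_1\subset\cdots$ be the balls containing both points, and put $\ell_k=j(B_k)\mu(B_k)$, $\kappa_k=\kappa(B_k)$ and
\[
\Phi(t,x,y)=\frac{1\wedge\ell_0t}{\mu(B_0)}\,e^{-t\kappa_0}
+\sum_{k\ge1}\frac{(1\wedge\ell_kt)\big(1\wedge(\kappa_{k-1}-\kappa_k)t\big)}{\mu(B_k)}\,e^{-t\kappa_k}.
\]
Then $P_t$ has a density $p$ off the diagonal and, with an absolute constant $C_0$,
\[
(C_0K^2)^{-1}\Phi(bt,x,y)\le p(t,x,y)\le C_0K^2\,\Phi(at,x,y).
\]
\end{corollary}

\begin{proof}
The derivation of \eqref{dec0} and \eqref{q0} is valid for any number of children, with $S=B\setminus D$. Hence, for $x,y$ in different cells, the kernel of the operator $H^m_t$ of Section \ref{finite} is the sum in \eqref{dec0} over $B\subset Y^m$. As $m\to\infty$ these sums increase to the density of $H_t$ off the diagonal, which is comparable to $\Phi$ by Lemma \ref{ag}. Now apply Theorem \ref{main}.
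\end{proof}

\begin{corollary}\label{doubling}
Let $n=1$ and let $J$ be isotropic. The following are equivalent.
\begin{itemize}
\item[(i)] $N(x,\cdot)$ is doubling, uniformly in $x$.
\item[(ii)] For every coefficient $\chi$ as in \eqref{form}, $p(t,x,y)\simeq h(t,x,y)$.
\item[(iii)] There are $\lambda>1$ and $L$ such that $h(t,x,y)\le Lh(\lambda t,x,y)$ for all $t$ and almost all $x,y$.
\end{itemize}
If they hold, then $p$ satisfies \eqref{bgpw}. If they fail, neither time factor in \eqref{mainineq} can be improved, even with a larger constant $C$.
\end{corollary}

\begin{proof}
Under (i), the estimate \eqref{bgpw} shows that $h(at,x,y)\simeq h(t,x,y)\simeq h(bt,x,y)$, and (ii) follows from Theorem \ref{main}. The choice $\chi\equiv2$ shows that (ii) implies (iii).

Assume (iii). Since $h$ is locally constant off the diagonal, the inequality holds for all $y\ne x$, and also for $y=x$ if $x$ is isolated. In these cases $h$ is finite. Splitting the integral in \eqref{iso} at $\tau=M/t$, we get
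\[
h(\lambda t,x,y)\le N(x,M/t)+\lambda e^{-(\lambda-1)M}h(t,x,y).
\]
For large $M=M(\lambda,L)$ this gives $h(t,x,y)\le2LN(x,M/t)$. Letting $y\to x$ if $x$ is not isolated, we obtain
\[
e^{-2M}N(x,2M/t)\le h(t,x,x)\le2LN(x,M/t),
\]
which is (i). The last assertion follows by taking $\chi\equiv a$ and $\chi\equiv b$.
\end{proof}

\subsection{The converse}

The estimate \eqref{mainineq} characterizes the forms \eqref{form}.

\begin{proposition}
Let $\{P_t\}$ be a strongly continuous symmetric Markov semigroup on $L^2(X,\mu)$, with $P_t1=1$, that satisfies \eqref{mainineq} for some $a,b,C>0$. Then its Dirichlet form is the closure of a form \eqref{form} with $b/C\le\chi\le Ca$.
\end{proposition}

\begin{proof}
We have $H_t1=1$, because $H_t1\ge e^{-t\kappa(B)}$ on any box $B$, and $\kappa(B)\to0$ as $B\uparrow X$. The Dirichlet form of $\{P_t\}$ is
\[
\E(f)=\lim_{t\to0}\frac1{2t}\iint(f(x)-f(y))^2P_t(x,dy)\,d\mu(x),
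\]
and similarly for $\{H_t\}$. Hence $\E\simeq\E_0$, with equal domains, and $\V_c$ is a core of $\E$. In the Beurling--Deny decomposition of $\E$ \cite[Theorem 3.2.1]{FOT}, the local part vanishes on locally constant functions, and the killing part vanishes because $P_t1=1$. For disjoint boxes $A,A'$, the jump measure of $A\times A'$, normalized as in \eqref{form}, is
\[
-\E(\one_A,\one_{A'})=\lim_{t\to0}t^{-1}(P_t\one_A,\one_{A'}).
\]
So the jump measure lies between $b/C$ and $Ca$ times $J_0(x,dy)\,d\mu(x)$. Let $\chi$ be its density.
\end{proof}

\subsection{Analysis in $\Q_p$ and $\Q_p^n$}

\begin{example}[Rotation invariant Laplacians]
Let a rotation invariant L\'evy measure on $\Q_p$ give mass $\nu_k\ge0$ to the sphere of radius $p^k$. The only restriction is $\kappa_k:=\sum_{l>k}\nu_l<\infty$. For $\|x-y\|_p=p^m$, Corollary \ref{explicit} holds with
\[
\Phi(t,x,y)\simeq\frac{1\wedge\nu_mt}{p^m}\,e^{-t\kappa_m}+\sum_{k>m}\frac{(1\wedge\nu_kt)^2}{p^k}\,e^{-t\kappa_k}.
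\]
\end{example}

\begin{example}[The Vladimirov Laplacian]
Let $\mathfrak D^\beta$ be the $p$-adic fractional derivative, and let $\LL_0=\sum_i\mathfrak D_{x_i}^{\beta_i}$ on $\Q_p^n$ with arbitrary $\beta_i>0$. The heat kernel of $\mathfrak D^\beta$ is comparable to $t(t^{1/\beta}+\|x-y\|_p)^{-1-\beta}$ \cite[Theorem 5.3]{BGPW}. Hence, for every coefficient $\chi$ as in \eqref{form},
\[
p(t,x,y)\simeq\prod_{i=1}^n\frac t{(t^{1/\beta_i}+\|x_i-y_i\|_p)^{1+\beta_i}} .
\]
\end{example}

\begin{example}[Unbounded heat kernels]
The operator $\log(1+\mathfrak D^1)$ is an isotropic Laplacian \cite[Theorem 3.1]{BGPW}, with $N(x,\tau)\simeq e^\tau-1$. By \eqref{iso}, the essential supremum of its heat kernel is infinite for $t\le1$ and comparable to $(t-1)^{-1}$ for $t>1$. Take $\LL_0=\sum_i\log(1+\mathfrak D^1_{x_i})$ on $\Q_p^n$. For every coefficient with values in $[a,b]$, the heat kernel $p$ exists for all $t>0$, is essentially unbounded for $t\le1/b$, and is at most $\mathrm{const}\,(at-1)^{-n}$ for $t>1/a$. Constant coefficients show that both thresholds are exact.
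\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AK} S. Albeverio and W. Karwowski, \emph{A random walk on $p$-adics: the generator and its spectrum}, Stochastic Process. Appl. 53 (1994), 1--22.

\bibitem{Ar} D. G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967), 890--896.

\bibitem{BBGM} D. Bakry, F. Bolley, I. Gentil and P. Maheux, \emph{Weighted Nash inequalities}, arXiv:1004.3456.

\bibitem{BGK} M. T. Barlow, A. Grigor'yan and T. Kumagai, \emph{Heat kernel upper bounds for jump processes and the first exit time}, J. Reine Angew. Math. 626 (2009), 135--157.

\bibitem{Be} A. Bendikov, \emph{Heat kernels for isotropic-like Markov generators on ultrametric spaces: a survey}, $p$-Adic Numbers Ultrametric Anal. Appl. 10 (2018).

\bibitem{BGHH} A. Bendikov, A. Grigor'yan, E. Hu and J. Hu, \emph{Heat kernels and non-local Dirichlet forms on ultrametric spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 399--461.

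\bibitem{BGP} A. Bendikov, A. Grigor'yan and Ch. Pittet, \emph{On a class of Markov semigroups on discrete ultra-metric spaces}, Potential Anal. 37 (2012), 125--169.

\bibitem{BGPW} A. Bendikov, A. Grigor'yan, Ch. Pittet and W. Woess, \emph{Isotropic Markov semigroups on ultra-metric spaces}, Russian Math. Surveys 69 (2014), 589--680; arXiv:1304.6271.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009), 597--638.

\bibitem{CK} Z.-Q. Chen and T. Kumagai, \emph{Heat kernel estimates for jump processes of mixed types on metric measure spaces}, Probab. Theory Related Fields 140 (2008), 277--317.

\bibitem{CKW} Z.-Q. Chen, T. Kumagai and J. Wang, \emph{Stability of heat kernel estimates for symmetric non-local Dirichlet forms}, Mem. Amer. Math. Soc. 271 (2021).

\bibitem{Da} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987), 319--333.

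\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Ga} J. Gao, \emph{Davies method for heat kernel upper bounds of non-local Dirichlet forms on ultra-metric spaces}, arXiv:1912.11190.

\bibitem{GHH} A. Grigor'yan, E. Hu and J. Hu, \emph{Two-sided estimates of heat kernels of jump type Dirichlet forms}, Adv. Math. 330 (2018), 433--515.

\bibitem{KK} J. Kang and M. Kassmann, \emph{Heat kernel estimates for Markov processes of direction-dependent type}, arXiv:2106.07282.

\bibitem{KKK} M. Kassmann, K.-Y. Kim and T. Kumagai, \emph{Heat kernel bounds for nonlocal operators with singular kernels}, arXiv:1910.04242.

\bibitem{Ki} J. Kigami, \emph{Dirichlet forms and associated heat kernels on the Cantor set induced by random walks on trees}, Adv. Math. 225 (2010), 2674--2730.

\bibitem{KW} K.-Y. Kim and L. Wang, \emph{Heat kernel bounds for a large class of Markov process with singular jump}, arXiv:2006.14111.

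\bibitem{Le} M. Ledoux, \emph{On improved Sobolev embedding theorems}, Math. Res. Lett. 10 (2003), 659--669.

\bibitem{Mu} M. Murugan, \emph{A simplified characterization of stable-like heat kernel estimates}, arXiv:2602.06388.

\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{Xu} F. Xu, \emph{A class of singular symmetric Markov processes}, Potential Anal. 38 (2013), 207--232.

\end{thebibliography}

\end{document}
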